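# A short proof that conditional-independence knockoffs match the Lasso path

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ke, Liu and Ma proved that, for rare and weak signals and a design with 2×2 blocks, conditional-independence knockoffs have the same Hamming error exponent as the Lasso path. We give a short proof. The knockoff statistic selects a variable when one explicit inequality holds at two values of the penalty, so the exponents come from elementary distance computations. The same argument gives the false positive and false negative exponents separately for every equicorrelated knockoff construction.

## 1. Results

### Setting

Let $y=X\beta+N(0,I_n)$ with $X\in\mathbb R^{n\times p}$ and $n\ge 2p$. Fix $\vartheta\in(0,1)$ and $r,u>0$. The $\beta_j$ are independent, equal to $\sqrt{2r\log p}$ with probability $p^{-\vartheta}$ and to $0$ otherwise.

Up to a permutation, $G=X'X$ has unit diagonal and $2\times2$ diagonal blocks, with one singleton if $p$ is odd. Fix $\rho\in[0,1)$. The off-diagonal entries of the blocks are either all $\rho$ (the *positive design*) or all $-\rho<0$ (the *negative design*).

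The knockoffs [1] satisfy $\tilde X'\tilde X=G$ and $X'\tilde X=G-(1-a)I$, where $|a|<1$. They exist when $a\ge2\rho-1$. The conditional-independence (CI) construction [6] has $a=\rho^2$, and the SDP construction has $a=(2\rho-1)_+$.

Run the Lasso, with objective $\frac12\|y-[X,\tilde X]b\|^2+\lambda\|b\|_1$. Let $Z_j$ and $\tilde Z_j$ be the suprema of the $\lambda$ at which variable $j$ and its knockoff have nonzero coefficients. Put
$$W_j=\operatorname{sgn}(Z_j-\tilde Z_j)\max(Z_j,\tilde Z_j).$$
We allow any choice among non-unique Lasso solutions, and any sign in a tie. The *Lasso-path* statistic $W_j^*$ is the corresponding supremum for the Lasso on $X$ alone.

Each method selects the variables whose statistic exceeds $\sqrt{2u\log p}$. Let FP and FN be its expected numbers of false positives and false negatives. Write
$$t=\sqrt u,\qquad \tau=\sqrt r,\qquad \xi=\sqrt{1-\rho^2},\qquad \eta=\sqrt{\tfrac{1-\rho}{1+\rho}},$$
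$$Q=(t-\rho\tau)^2+(\xi\tau-\eta t)_+^2-(\tau-t)_+^2,$$
$$R=\min(\tau-t,\ \xi\tau-\eta t)_+,\qquad A=(\xi\tau-t/\eta)_+ .$$
Below, $\doteq$ means equality up to a factor $p^{o(1)}$. Terms in square brackets are present only for the negative design.

### What was known

We take the main theorem of Ke, Liu and Ma [4] to be the following. Their other theorems are recovered in Section 6.

**Theorem 1** ([4], Theorem 5.4 with Theorem 5.1). *For both the CI knockoff and the Lasso path,*
$$\mathrm{FP}+\mathrm{FN}\doteq p^{\,1-\min\{u,\ \vartheta+Q,\ \vartheta+R^2,\ [2\vartheta+A^2]\}}.$$

In [4], $R$ appears in the equivalent form $(\tau-t)_+-((1-\xi)\tau-(1-\eta)t)_+$.

The only proof we know is the original one. It treats five coefficient patterns and splits them further by which variables enter a four-variable Lasso path first. It uses an eight-region description of the bivariate path and a computation of the optimal threshold. The cases $a=2\rho-1$, $a=0$ and $a=\rho^2$ each need their own argument ([4], Appendices E–G). In the last two, the theorems give only the sum FP + FN.

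### What is new

We replace this case analysis by one selection rule, Lemma 2, valid for every $a$. It proves a stronger statement. Put
$$\alpha=\frac{1+a}2,\qquad \kappa=\frac{1-a}2,\qquad B=\frac{(\alpha-\rho)\tau}{\eta\sqrt\alpha},\qquad C=\tau\sqrt{\min(\alpha,\kappa)} .$$
The existence condition on $a$ reads $\rho\le\alpha$.

**Theorem 2.** *Let $|a|<1$ and $a\ge2\rho-1$. Both methods have $\mathrm{FP}\doteq p^{1-\min\{u,\ \vartheta+Q\}}$, and*
$$\mathrm{FN}_{\rm path}\doteq p^{\,1-\min\{\vartheta+R^2,\ [2\vartheta+A^2]\}},$$
$$\mathrm{FN}_{\rm knockoff}\doteq p^{\,1-\min\{\vartheta+R^2,\ \vartheta+C^2,\ [2\vartheta+A^2],\ [2\vartheta+B^2]\}}.$$

*Proof of Theorem 1 from Theorem 2.* We show that the terms in $B$ and $C$ do not change the exponent of FP + FN. If $t\ge\tau$, this is clear because $R=0$. If $t<\tau$, then $Q=(\eta t)^2$ by the identity
$$(t-\rho\tau)^2+(\xi\tau-\eta t)^2=(t-\tau)^2+\eta^2t^2. \tag{1}$$
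Maximizing over $t$ and using $\eta^2/(1+\eta^2)=(1-\rho)/2$ gives
$$\min(\eta t,R)\le\frac{\eta\tau}{1+\eta}\le\tau\sqrt{\frac{1-\rho}2},\qquad 
\min(\eta t,A)\le\frac{\eta^2\xi\tau}{1+\eta^2}=\frac{(1-\rho)^2\tau}{2\eta}.$$
The first bound is at most $C$ when $|a|\le\rho$. The second is at most $B$ when $a\ge\rho^2$, since then $\alpha-\rho\ge(1-\rho)^2/2$. So the conclusion holds for every $a\in[\rho^2,\rho]$. ∎

**Credit for ideas.** Reading exponents as distances, and obtaining lower bounds from explicit points, follow [4]. Sum and difference coordinates for knockoffs appear in [2, 5]. Solving a restricted Lasso and then checking the omitted columns is the primal–dual witness idea [9]. Lemma 3 is an irrepresentable condition in the sense of [10]. The loss measured by $B$ is related to the alternating sign effect [3] and, when $B=0$, to reconstructability [7]. No result of these papers is used.

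## 2. Reduction to one block

We use only the following standard facts about the Lasso [8].

* A vector $b$ is a solution if and only if its residual $v$ satisfies $|\langle x_k,v\rangle|\le\lambda$ for every column $x_k$, with $\langle x_k,v\rangle=\lambda\operatorname{sgn}b_k$ whenever $b_k\ne0$. These are the KKT conditions.
* The residual is the projection of $y$ onto $\lambda\{v:\max_k|\langle x_k,v\rangle|\le1\}$. It is therefore the same for all solutions and continuous in $\lambda$.

The Lasso splits over blocks. Let $x$ be the variable under study, $z$ its partner, and $\tilde x,\tilde z$ their knockoffs. In the negative design, replace $z,\tilde z$ by $-z,-\tilde z$. We then have four unit vectors with $\langle x,\tilde x\rangle=\langle z,\tilde z\rangle=a$, and all other inner products equal to $\rho$.

Project $y$ onto their span and divide by $\sqrt{2\log p}$. The threshold becomes $t$, and $y=\mu+N/\sqrt{2\log p}$ with $N$ standard Gaussian. The possible means are:

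| $\mu$ | probability ($\doteq$) | error |
|---|---|---|
| $0$ | $1$ | $x$ selected |
| $\tau z$ or $-\tau z$ | $p^{-\vartheta}$ | $x$ selected |
| $\tau x$ | $p^{-\vartheta}$ | $x$ missed |
| $\tau(x+z)$, positive design | $p^{-2\vartheta}$ | $x$ missed |
| $\tau(x-z)$, negative design | $p^{-2\vartheta}$ | $x$ missed |

By the symmetry $y\mapsto-y$, we need not treat $-\tau z$ separately.

Two Gaussian estimates suffice.

* If, outside a null set, an error forces $\|y-\mu\|\ge D$, then its probability is at most $p^{-D^2+o(1)}$. This is the chi-square tail bound.
* Call $y_0$ a *witness* if it lies in the closure of an open set on which the error occurs. The error probability is then at least $p^{-\|y_0-\mu\|^2-o(1)}$. To see this, integrate the density over a small ball inside that open set and arbitrarily close to $y_0$.

Put $\bar z=(z+\tilde z)/2$ and $\Delta=(x-\tilde x)/2$, and define
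$$h=\langle x,y\rangle,\quad d=\langle\Delta,y\rangle,\quad g=\langle z,y\rangle,\quad \tilde g=\langle\tilde z,y\rangle,\quad \bar g=\langle\bar z,y\rangle .$$
We have $\|\bar z\|^2=\langle\bar z,z\rangle=\alpha$, $\|\Delta\|^2=\langle\Delta,x\rangle=\kappa$, and $\Delta\perp z,\tilde z$. Almost surely $d\neq0$.

The vector $x-(\rho/\alpha)\bar z$ is orthogonal to $z$. Its norm $\zeta=\sqrt{1-\rho^2/\alpha}\in(0,1]$ satisfies
$$(1-\rho)^2-\kappa\zeta^2=(\alpha-\rho)^2/\alpha\ \ge\ 0. \tag{2}$$

## 3. The selection rule

Call the Lasso on $z,\tilde z$ alone the *restricted* Lasso. It affects the residual correlations of $x$ and $\tilde x$ only through the sum $\sigma(\lambda)$ of its two coefficients.

**Lemma 1.** *The sum $\sigma(\lambda)$ is odd in $y$, and for $\bar g\ge0$,*
$$\sigma(\lambda)=\min\Big\{\frac{\bar g}\alpha,\ \max\Big(0,\ g-\lambda,\ \tilde g-\lambda,\ \frac{\bar g-\lambda}\alpha\Big)\Big\}.$$

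*Proof.* Oddness is clear. By symmetry assume $e=(g-\tilde g)/2\ge0$. Put $c=g-\lambda$. If $c\le0$, the solution is zero and the formula holds, so let $c>0$.

For coefficients $b,\tilde b$ with sum $\sigma$ and difference $\delta$, the residual correlations of $z$ and $\tilde z$ are $(\bar g-\alpha\sigma)\pm(e-\kappa\delta)$. Each choice below has $\alpha\sigma+\kappa\delta=c$, so the correlation of $z$ is $\lambda$.

* If $c\le\min(\bar g/\alpha,\,e/\kappa)$, take $\sigma=\delta=c$. Then $b>0=\tilde b$. Both parentheses are nonnegative, so the correlation of $\tilde z$ lies in $[-\lambda,\lambda]$.
* If $c>e/\kappa$, take $\sigma=(\bar g-\lambda)/\alpha$ and $\delta=e/\kappa$. Then $\sigma>c>\delta\ge0$, so $b,\tilde b>0$. The correlation of $\tilde z$ is $\lambda$.
* If $c>\bar g/\alpha$, take $\sigma=\bar g/\alpha$ and $\delta=(e-\lambda)/\kappa$. Then $\delta>c>\sigma\ge0$, so $b>0>\tilde b$. The correlation of $\tilde z$ is $-\lambda$.

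The KKT conditions hold in each case. Since $c>e/\kappa$ is equivalent to $(\bar g-\lambda)/\alpha>c$, the formula follows. ∎

Thus $\sigma$ is continuous in $(y,\lambda)$. Because $\rho\le\alpha$, **the function $\rho\sigma$ is 1-Lipschitz in $\lambda$**. Lemma 1 also gives, for all $y$,
$$\min\Big(0,\,g+\lambda,\,\tilde g+\lambda,\,\frac{\bar g+\lambda}\alpha\Big)\le\sigma(\lambda)\le\max\Big(0,\,g-\lambda,\,\tilde g-\lambda,\,\frac{\bar g-\lambda}\alpha\Big), \tag{3}$$
$$\min\big(\bar g/\alpha,\ (g-\lambda)_+\big)\le\sigma(\lambda)\le\max\big(\bar g/\alpha,\ \min(0,g+\lambda)\big). \tag{4}$$
Let $S_\lambda(g)=\operatorname{sgn}(g)(|g|-\lambda)_+$. It satisfies (3) and (4) with $\alpha=1$ and $\bar g=\tilde g=g$.

**Lemma 2 (selection rule).** *For $d\neq0$, let $F(\lambda)=\operatorname{sgn}(d)\,(h-\rho\sigma(\lambda))-\lambda$.*

*(a) If $F(t)>0$ and $F(|d|)>0$, then $W>t$.*

*(b) If $F(t)<0$ or $F(|d|)<0$, then $W\le t$.*

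*(c) $W^*>t$ if and only if $|h-\rho S_t(g)|>t$.*

*Proof.* Replacing $y$ by $-y$ if necessary, assume $d>0$. The restricted residual $v_\lambda$ has
$$\langle x,v_\lambda\rangle=\lambda+F(\lambda),\qquad \langle\tilde x,v_\lambda\rangle=\lambda+F(\lambda)-2d .$$
By the Lipschitz property, $F$ is nonincreasing and $F(\lambda)+2\lambda$ is nondecreasing. Hence
$$-\lambda+F(d)\ \le\ \langle\tilde x,v_\lambda\rangle\ <\ \langle x,v_\lambda\rangle=\lambda+F(\lambda)\qquad(\lambda\ge d). \tag{5}$$
So if $F(d)\ge0$ and $\lambda\ge d$, the restricted solution solves the full problem exactly when $F(\lambda)\le0$.

(a) Since $F\to-\infty$, it has a first zero $\lambda_*>\max(t,d)$. For $\lambda\ge\lambda_*$, the full residual is $v_\lambda$, and by (5) its absolute correlation with $\tilde x$ is strictly below $\lambda$. By continuity of the full residual, this strict inequality persists slightly below $\lambda_*$. Thus $\tilde Z<\lambda_*$.

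Just below $\lambda_*$ we have $F>0$, so every solution uses $x$ or $\tilde x$, and hence uses $x$. Therefore $W=Z\ge\lambda_*>t$.

(b) Exchanging $x$ with $\tilde x$ and negating $y$ preserves $d$ and changes the sign of $F(d)$. So if $F(d)<0$, the proof of (a) with threshold $d$ gives $\tilde Z>Z$. Otherwise $F(d)\ge0>F(t)$, so $t>d$. For all $\lambda\ge t$, the full residual is then $v_\lambda$, and (5) gives $|\langle x,v_\lambda\rangle|<\lambda$. Hence $Z\le t$.

(c) The Lasso on $z$ alone has coefficient $S_\lambda(g)$. So the Lasso on $x,z$ uses $x$ exactly when $|h-\rho S_\lambda(g)|-\lambda>0$. This expression is continuous and decreasing in $\lambda$. ∎

## 4. Upper bounds on the error probabilities

For each mean, we bound the distance to the error set from below.

### Mean $0$

If $\|y\|\le t$, no variable is active for $\lambda>t$. The distance is at least $t$.

### Mean $\tau z$

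Selection forces $|h-\rho\sigma(t)|\ge t$. By (4), at least one of the following holds:
$$|h-\rho\bar g/\alpha|\ge t,\qquad h\le-t,\qquad h\ge t+\rho(g-t)_+ .$$
The first two sets are at distances $t/\zeta\ge t$ and $t+\rho\tau\ge t$.

For the third set, use the orthonormal coordinates $g$ and $(h-\rho g)/\xi$ on the plane $\Pi=\operatorname{span}(x,z)$. Its squared distance is
$$\min_g\ \Big\{(g-\tau)^2+\big(t-\rho\min(g,t)\big)^2/\xi^2\Big\}. \tag{6}$$
The minimizer and minimum are:

* $g=\tau$ and $\eta^2t^2$, if $t\le\tau$;
* $g=t$ and $(t-\tau)^2+\eta^2t^2$, if $\tau\le t\le(1+\rho)\tau$;
* $g=\rho t+\xi^2\tau$ and $(t-\rho\tau)^2$, if $t\ge(1+\rho)\tau$.

By (1) and $\xi=(1+\rho)\eta$, the minimum is $Q$ in all cases. So the distance is at least $\min(t,\sqrt Q)$. The same argument with $\alpha=1$ applies to $W^*$.

### Means $\tau x$ and $\tau(x+z)$

By Lemma 2(a), a miss forces either $d\le0$ or
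$$h-\rho\sigma(\lambda)\le\lambda\quad\text{for }\lambda=t\text{ or }\lambda=d. \tag{7}$$
The half-space $d\le0$ is at distance $\sqrt\kappa\,\tau\ge C$ from each of the three non-null means.

Assume $t<\tau$, since otherwise $R=0$. By (3), condition (7) gives $\langle q,y\rangle\le(1-k)\lambda$, where $q=x-kw$ and
$$(k,w)\in\{(0,z),\ (\rho,z),\ (\rho,\tilde z),\ (\rho/\alpha,\bar z)\}.$$
In all four cases,
$$0\le k\le1,\qquad \|q\|^2=\langle q,x\rangle=1-k\rho,\qquad \langle q,z\rangle\ge0,\qquad \langle q,\Delta\rangle=\kappa .$$

For $\lambda=t$, the distance to this half-space is at least
$$\frac{(1-k)(\tau-t)+k(1-\rho)\tau}{\sqrt{1-k\rho}} .$$
This equals $\tau-t$ for $k=0$ and $\xi\tau-\eta t$ for $k=\rho$. For $k=\rho/\alpha$, it is a convex combination of $(\tau-t)/\zeta\ge R$ and $(1-\rho)\tau/\zeta\ge C$, the latter inequality by (2).

For $\lambda=d$, the half-space is $\langle q',y\rangle\le0$ with $q'=q-(1-k)\Delta$. Put
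$$M=\langle q',x\rangle=(1-k)\alpha+k(1-\rho)\ge\min(\alpha,\kappa).$$
Then $\|q'\|^2=M-k(1-k)\kappa\le M$ and $\langle q',\mu\rangle\ge M\tau$. The distance is at least $\tau\sqrt M\ge C$.

So the distance to a miss is at least $\min(R,C)$. For $W^*$, only $\lambda=t$ and $k\in\{0,\rho\}$ occur, giving $R$.

### Mean $\tau(x-z)$

We show that the distance is at least $\min(A,B,C)$, so assume $A,B>0$. By (4), $\sigma(\lambda)\le\max(g+\lambda,\ \bar g/\alpha)$. Thus (7) puts $y$ in one of four half-spaces:

| half-space | slack at $\mu$ | squared norm of normal | distance |
|---|---|---|---|
| $h-\rho g\le(1+\rho)t$ | $\xi^2\tau-(1+\rho)t$ | $\xi^2$ | $A$ |
| $h-\rho g\le(1+\rho)d$ | $(1+\rho)(\alpha-\rho)\tau$ | $\alpha\xi^2$ | $B$ |
| $h-\rho\bar g/\alpha\le t$ | $\zeta^2\tau-t$ | $\zeta^2$ | $(\zeta^2\tau-t)/\zeta$ |
| $h-\rho\bar g/\alpha\le d$ | $(\alpha-\rho^2/\alpha)\tau$ | $\alpha-\rho^2/\alpha$ | $\tau\sqrt{\alpha-\rho^2/\alpha}$ |

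The fourth distance is at least $B$, because $(\alpha-\rho)/(\alpha+\rho)\le\eta^2$.

For the third, put $s=\rho/\sqrt\alpha\in[\rho,1)$. Then
$$\zeta^2\tau-t=\eta(A+sB),\qquad \eta(1+s)\ge\sqrt{1-s^2}=\zeta .$$
So that distance is at least $\min(A,B)$.

For $W^*$ we have $S_t(g)\le g+t$, so only the first row occurs, giving $A$.

## 5. Matching witnesses

### Witnesses shared by the two methods

**Lemma 3.** *Let $y\in\Pi$ satisfy $|h-\rho S_t(g)|\le t$. Then $y$ is a witness for a miss, for both methods. If also $h-\rho S_t(g)=t$ and $g\ge0$, it is a witness for selection, for both methods.*

*Proof.* The vector $v=y-S_t(g)z$ lies in the parallelogram
$$\{v\in\Pi:\ |\langle x,v\rangle|\le t,\ |\langle z,v\rangle|\le t\}.$$
Its vertices are $\pm t(x+z)/(1+\rho)$ and $\pm t(x-z)/(1-\rho)$. At these points $|\langle\tilde z,v\rangle|$ equals $t|\rho+a|/(1+\rho)$ or $t|\rho-a|/(1-\rho)$. Both are at most $t$, since $2\rho-1\le a<1$. The KKT conditions therefore give $\sigma(t)=S_t(g)$.

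Moving along $\Delta$ changes $h$ and $d$ but fixes $\sigma(t)$ and $S_t(g)$. So an arbitrarily small move makes $|h-\rho\sigma(t)|<t$ and $d\ne0$. By Lemma 2, both methods miss $x$ on a neighborhood of the new point.

Under the extra hypotheses, $0<h-\rho g\le t$. Since $y\in\Pi$ and $\kappa<\xi^2$, we have $d=\kappa(h-\rho g)/\xi^2\in(0,t)$. So at $y+\varepsilon\Delta$, for small $\varepsilon>0$, we have $F(d)\ge F(t)>0$. Both methods select $x$ near that point. ∎

Lemma 3 applies to each of the following points of $\Pi$.

| mean | witness | distance |
|---|---|---|
| $0$ | $tx$ | $t$ |
| $\tau z$ | $g$ minimizing (6), $\ h=t+\rho(g-t)_+$ | $\sqrt Q$ |
| $\tau x$ | $tx$ | $\tau-t$ |
| $\tau x$ | $g=\rho\tau,\ \ h-\rho g=(1-\rho)t$ | $\xi\tau-\eta t$ |
| $\tau(x-z)$ | $g=-(1-\rho)\tau,\ \ h-\rho g=(1+\rho)t$ | $A$ |

Rows three and four assume $\tau>t$, and row five assumes $(1-\rho)\tau>t$. Otherwise $R=0$ or $A=0$, respectively, and Lemma 3 makes the mean itself a witness.

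### The witness for $C$

If $\tilde x$ has strictly the largest absolute correlation with $y$, it enters the path strictly first, so $W<0$. If it only ties for the largest, adding a small multiple of $\tilde x$ with the appropriate sign breaks the tie in its favor. In both cases $y$ is a witness for a miss.

This applies to $\tau(x+\tilde x)/2$, because $\rho\le\alpha$, and to $\tau\Delta$. Their distances from $\tau x$ are $\sqrt\kappa\,\tau$ and $\sqrt\alpha\,\tau$. The smaller is $C$.

### The witness for $B$

Let $\mu=\tau(x-z)$. If $\alpha=\rho$, all four absolute correlations with $\mu$ equal $(1-\rho)\tau$. So $\mu$ itself is a witness, at distance $B=0$.

If $\alpha>\rho$, let $\ell=x-\rho z-(1+\rho)\Delta$. This is the normal of the half-space at distance $B$ in Section 4. The nearest point of that half-space is
$$y=\mu-c\ell,\qquad c=\frac{(\alpha-\rho)\tau}{\alpha(1-\rho)}\le\tau .$$
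From $\langle\ell,z\rangle=0$ and $\langle\ell,\bar z\rangle=-\langle\ell,\Delta\rangle=\rho\kappa$, we get
$$g=-(1-\rho)\tau,\qquad \bar g-\alpha g=\rho\kappa(\tau-c)\ge0,\qquad 0<d=\frac{\kappa\zeta^2\tau}{1-\rho}\le-g .$$
The last inequality is (2). Also $\tilde g=2\bar g-g\ge ag\ge g$. Hence (3) gives $\sigma(d)\ge g+d$, and so $F(d)\le\langle\ell,y\rangle=0$.

The Gram matrix of the four columns has eigenvalues $2\kappa$, $2\kappa$ and $2(\alpha\pm\rho)$, so the columns are independent. We may therefore decrease $h$ slightly while fixing $d,g,\tilde g$. This makes $F(d)<0$, so $y$ is a witness by Lemma 2(b).

### Proof of Theorem 2

Weight the bounds of Sections 4 and 5 by the probabilities in Section 2, and sum over the variables. The upper bounds not matched by a witness have exponents $\vartheta+u$, $2\vartheta+R^2$ and $2\vartheta+C^2$. They are dominated by the terms with exponents $u$, $\vartheta+R^2$ and $\vartheta+C^2$, respectively.

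If $p$ is odd, the singleton behaves like a variable with $\rho=0$. Its exponents are $u$ and $\vartheta+(\tau-t)_+^2$, together with $\vartheta+C^2$ for the knockoff. It therefore does not affect the totals. ∎

## 6. The other theorems of Ke, Liu and Ma

**Theorem 5.1** (Lasso path) is part of Theorem 2.

**Theorem 5.3** (SDP, $\rho<1/2$) is the case $a=0$. Since $|a|\le\rho$, the term in $C$ drops out of FP + FN as in Section 1. What remains is the exponent of Theorem 1 with one more term for the negative design:
$$2\vartheta+B^2=2\vartheta+\frac{(1-2\rho)^2(1+\rho)}{2(1-\rho)}\,r .$$

**Theorem 5.2** (SDP, $\rho\ge1/2$) is the case $a=2\rho-1$, where $B=0$ and $C=\tau\sqrt{1-\rho}$. In [4], $\min(R,C)$ is written as $R-(D-C)_+$, with $D=\xi\tau-\eta t$. The two agree because $D>C$ implies $R=D$. Indeed $D=\eta(\tau-t)+\rho\eta\tau$, so $\tau-t<D$ would give
$$D<\frac{\rho\eta\tau}{1-\eta}=C\,\frac{\sqrt{1+\rho}+\sqrt{1-\rho}}2\le C .$$

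**Theorem 4.1** (orthogonal design) is the case $\rho=0$ for the signed maximum. For the difference statistic, we take $Z,\tilde Z$ to be Lasso entry times, as the proof in [4] does. Put $\bar h=h-d$. The proof of Lemma 1, applied to $x,\tilde x$, shows that
$$Z-\tilde Z=\min(\bar h/\alpha,\ d/\kappa)\qquad\text{when }\bar h,d\ge0 .$$
By symmetry, $Z-\tilde Z>t$ exactly when $\bar h/\alpha$ and $d/\kappa$ are both above $t$ or both below $-t$. These are independent Gaussians with common mean $0$ or $\tau$, and variances $1/(2\alpha\log p)$ and $1/(2\kappa\log p)$. Hence
$$\mathrm{FP}\doteq p^{1-\alpha u-\kappa u}=p^{1-u},\qquad \mathrm{FN}\doteq p^{1-\vartheta-\frac{1-|a|}2(\tau-t)_+^2}.$$

**Theorems 6.1 and 6.2** (least squares) are direct Gaussian tail bounds. A false positive forces $|\hat\beta_j|>t$. A miss forces $\hat\beta_j\le t$ or, for the knockoff, $\hat\beta_j\pm\hat\beta_{j+p}\le0$ for one of the signs. Let $\omega_1$ be the $(j,j)$ entry of the relevant inverse Gram matrix and, for the knockoff, let $\omega_2$ be its $(j,j+p)$ entry. The three events have exponents $u/\omega_1$, $(\tau-t)_+^2/\omega_1$ and $r/(2(\omega_1+|\omega_2|))$, which give the stated bounds.
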